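\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Free}{\mathcal{F}_{n,m}(K_{r+1})}
\newcommand{\Gr}{\mathcal{G}_{n,m}(r)}
\newcommand{\Pic}{\Pi^c}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The typical structure of sparse clique-free graphs]{The typical structure of sparse clique-free graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Whether a typical $K_{r+1}$-free graph with $n$ vertices and $m$ edges is $r$-partite depends on $m$. Balogh, Morris, Samotij, and Warnke showed that for $r \ge 3$ the answer changes twice, at two sharp thresholds, and they found the second threshold explicitly. In this paper, we give a short proof of their theorem, for the whole range of $m$. The hardest part of the original argument rules out vertices with many neighbors in every class of an optimal coloring. We do this by cloning one such vertex linearly many times and applying the container theorem to the enlarged graph. Our estimates are uniform in the edge density, so graphs with nearly $\ex(n,K_{r+1})$ edges need no separate treatment.
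\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

By Tur\'an's theorem~\cite{Tu}, the only $K_{r+1}$-free graph on $n$ vertices with the maximum number $\ex(n,K_{r+1})$ of edges is the complete $r$-partite graph whose classes are as equal as possible. Typical $K_{r+1}$-free graphs are $r$-partite as well. This was shown by Erd\H{o}s, Kleitman, and Rothschild~\cite{EKR} for $r=2$ and by Kolaitis, Pr\"omel, and Rothschild~\cite{KPR} in general.

Pr\"omel and Steger~\cite{PS96} asked what happens when the number of edges is prescribed. Write $\Free$ for the family of $K_{r+1}$-free graphs with vertex set $[n]=\{1,\dots,n\}$ and $m$ edges. Osthus, Pr\"omel, and Taraz~\cite{OPT} proved that a typical triangle-free graph, which ceases to be bipartite when $m$ is of order $n$, becomes bipartite again when $m$ passes $\frac{\sqrt3}{4}n^{3/2}\sqrt{\log n}$. The problem for all larger cliques was solved by Balogh, Morris, Samotij, and Warnke~\cite{BMSW}.

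\subsection{Main result}

Put $\kappa=\binom{r+1}{2}-1=(r-1)(r+2)/2$ and
\[
m_r=\theta_r\, n^{2-\frac{2}{r+2}}(\log n)^{1/\kappa},
\qquad\text{where}\qquad
\theta_r=\frac{r-1}{2r}\left[r\left(\frac{2r+2}{r+2}\right)^{\frac1{r-1}}\right]^{\frac{2}{r+2}}.
\]
Our purpose is to give a new proof of the following theorem.

\begin{thm}[\cite{BMSW}]\label{thm:main}
Let $r\ge3$. There is a function $d_r=d_r(n)=\Theta(n)$ such that, for every $\eps>0$, a uniformly random graph $F_{n,m}\in\Free$ satisfies
\[
\lim_{n\to\infty}\Pr(F_{n,m}\text{ is $r$-partite})=
\begin{cases}
1 & \text{if } m\le(1-\eps)d_r,\\
0 & \text{if } (1+\eps)d_r\le m\le(1-\eps)m_r,\\
1 & \text{if } (1+\eps)m_r\le m\le \ex(n,K_{r+1}).
\end{cases}
\]
\end{thm}

We call the second and third cases the \emph{$0$-statement} and the \emph{$1$-statement}. Nearly all of the difficulty lies in the latter.

\subsection{Approximate version}

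Like~\cite{BMSW}, we start from an earlier result of Balogh, Morris, and Samotij, whose case $r=2$ is due to \L uczak~\cite{Lu}.

\begin{thm}[{\cite[Theorem~1.7]{BMS}}]\label{thm:approx}
Let $r\ge2$ and $\delta>0$. If $C$ is large enough and $m\ge Cn^{2-2/(r+2)}$, then almost every graph in $\Free$ has an $r$-coloring with at most $\delta m$ monochromatic edges.
\end{thm}

This is a consequence of the container theorem~\cite{BMS,ST}, which we shall also use directly, in its standard form for cliques (Theorem~\ref{thm:containers}). Both results already apply below $m_r$, where typical graphs are not $r$-partite; the problem is to get from $\delta m$ monochromatic edges to none. The other results that we quote are Tur\'an's theorem, the sharp threshold for colorability~\cite{AF}, which supplies $d_r$, and the general inequalities of Section~\ref{sec:tools}. No result proved in~\cite{BMSW} is assumed.

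\subsection{Related work}

The proof of the $1$-statement in~\cite{BMSW} has a dense case, in which $m$ is close to $\ex(n,K_{r+1})$, and a sparse case. The sparse case divides according to the degrees in the graph of monochromatic edges. For high degrees, one builds a hypergraph of forbidden copies of $K_r$ with controlled codegrees. This leads to two regular cases and an irregular one, the last of which needs a new tail inequality for random induced subhypergraphs. Engelberg, Samotij, and Warnke~\cite{ESW} followed the same scheme to determine the threshold, up to a constant factor, for all edge-critical graphs. Jenssen, Perkins, and Potukuchi~\cite{JPP} adapted it in their much finer study of triangle-free graphs. A version of the triangle-free threshold for regular graphs was recently obtained by DeCamillis and Gao~\cite{DG}.

The main new ingredient here is the cloning argument of Section~\ref{sec:high}. It replaces the hypergraph construction, the regular and irregular cases, and the tail inequality. A choice of weights then makes the dense case unnecessary and shortens the low degree case.

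Several other ideas are borrowed. From~\cite{BMSW} we keep the use of an optimal coloring, the distinction between low and high degrees, and the application of Janson's inequality to a maximal subgraph of bounded degree. Our proof of the $0$-statement is a condensed form of theirs, which in turn follows~\cite{OPT}, and Section~\ref{sec:colorable} goes back to Pr\"omel and Steger~\cite{PS95}. Weighting graphs instead of fixing the number of edges is the point of view of~\cite{JPP}. Writing a random set as a union of independent sparser ones is the device used by Bollob\'as and Thomason~\cite{BT}. Finally, duplicating a vertex is a classical operation, familiar from Zykov symmetrization and from convexity arguments, although we have not seen it combined with containers in this way.

\subsection{Outline of the paper}

Section~\ref{sec:outline} describes the argument, and Sections~\ref{sec:prelim} and~\ref{sec:colorable} contain the tools. The $0$-statement is proved in Section~\ref{sec:zero}. In Section~\ref{sec:one}, we derive the $1$-statement from three lemmas, which are proved in Sections~\ref{sec:low} and~\ref{sec:high}.

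\subsection{Notation}

Throughout, $r\ge3$ and $\eps\in(0,1)$ are fixed, $n$ is sufficiently large, and $M=\ex(n,K_{r+1})$. Logarithms are natural, and constants implicit in $O(\cdot)$ depend only on $r$ and $\eps$. Graphs are identified with their edge sets. For a finite set $\Omega$, we write $\Omega_x$ for the random subset containing each element independently with probability $x$, and $\Omega^{(m)}$ for a uniformly random $m$-element subset.

A \emph{coloring} $\Pi$ is one of the $r^n$ maps $[n]\to[r]$, and $V_1,\dots,V_r$ are its classes. We also write $\Pi$ for the complete $r$-partite graph with these classes and $\Pic$ for its complement, so that $G\setminus\Pi$ consists of the monochromatic edges of $G$. The coloring is \emph{optimal} for $G$ if it minimizes $e(G\setminus\Pi)$. When $\Pi$ is fixed and $T\subseteq\Pic$, we let
\[
P_x(T)=\Pr(\Pi_x\cup T\text{ is $K_{r+1}$-free}).
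\]
This quantity is nonincreasing in both $x$ and $T$.

\section{Outline of the proof}\label{sec:outline}

\subsection{Where does $m_r$ come from?}

Define $p_r$ by $m_r=(1-\frac1r)\frac{n^2}{2}\,p_r$. The value of $\theta_r$ is such that
\begin{equation}\label{eq:pr}
\left(\frac nr\right)^{r-1}p_r^{\kappa}=\left(2-\frac2{r+2}\right)\log n=(1+o(1))\log m_r .
\end{equation}
In particular, $n^{-2/(r+2)}\ll p_r\ll1$. Consider a coloring with nearly equal classes. Allowing one monochromatic edge multiplies the number of graphs by a factor of order $m$. This edge can be completed to a clique in about $(n/r)^{r-1}$ ways, each using $\kappa$ properly colored edges. By~\eqref{eq:pr}, the chance of avoiding all these completions is roughly $1/m$ when $m=m_r$, and so the two effects balance there.

\subsection{Sketch of the proof of the $0$-statement}

Harris's inequality turns the above calculation into a lower bound on the number of $K_{r+1}$-free graphs with one monochromatic edge. Most of these graphs determine their coloring, so we may sum over colorings.

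\subsection{Sketch of the proof of the $1$-statement}

Fix a coloring $\Pi$ and let $p=m/M$. When every vertex is in at most $\beta np$ monochromatic edges, for a small constant $\beta$, Janson's inequality suffices. Any other vertex has, if $\Pi$ is optimal, at least $\beta np$ neighbors in every class, and its neighborhood spans no $K_r$. For $H\subseteq\Pi$, let $\rho(H)$ be the probability that the random set $[n]_p$ has these two properties in $H$. We need to show that $\rho(H)$ is tiny for all $H$ outside a family of probability $e^{-\Omega(m)}$.

Containers do not detect events at a single vertex. However, the moment $\Ex[\rho(\Pi_p)^\ell]$ is the probability that $\ell$ new vertices, with independent random neighborhoods, all have the two properties. When $\ell$ is linear in $n$, this is a large-scale event about a $K_{r+1}$-free graph, and containers do detect it. Indeed, a container has few cliques, so either it misses many edges of $\Pi$ or it leaves most new vertices very few possible neighbors in some class. The event is very unlikely in both cases.

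\section{Preliminaries}\label{sec:prelim}

\subsection{Tools}\label{sec:tools}

The first lemma combines the inequalities of Harris and Janson; see~\cite[Section~2.2]{JLR}.

\begin{lemma}\label{lemma:HJ}
Let $E_1,\dots,E_h\subseteq\Omega$ and $x\in[0,1]$. Put $\mu=\sum_i x^{|E_i|}$ and $\Delta=\sum x^{|E_i\cup E_j|}$, the latter sum being over ordered pairs $i\ne j$ with $E_i\cap E_j\neq\emptyset$. Then
\[
\prod_i\big(1-x^{|E_i|}\big)\le\Pr(E_i\nsubseteq\Omega_x\text{ for all }i)\le e^{-\mu+\Delta/2}.
\]
\end{lemma}

The second is a special case of Finner's generalization of H\"older's inequality~\cite{Fi}.

\begin{lemma}\label{lemma:Finner}
Let $E_1,\dots,E_s\subseteq\Omega$, with no element lying in more than two of these sets. If the event $A_i$ is determined by $\Omega_x\cap E_i$ for each $i$, then $\Pr(A_1\cap\dots\cap A_s)\le\prod_i\Pr(A_i)^{1/2}$.
\end{lemma}

We use Chernoff's bounds in the following form: a binomial variable $X$ with mean $\mu$ satisfies $\Pr(X\le\mu-a)\le e^{-a^2/(2\mu)}$ and $\Pr(X\ge a)\le(e\mu/a)^a$ for all $a>0$. Finally, if a family $\DD$ is closed under taking subsets, then $\Pr(\Omega^{(m)}\in\DD)$ is nonincreasing in $m$. Conditioning on $|\Omega_x|$ therefore gives
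\begin{equation}\label{eq:transfer}
\Pr(\Omega^{(m)}\in\DD)\cdot\Pr(|\Omega_x|\le m)\le\Pr(\Omega_x\in\DD)\le\Pr(\Omega^{(m)}\in\DD)+\Pr(|\Omega_x|<m).
\end{equation}

\subsection{Containers}

\begin{thm}[\cite{BMS,ST}]\label{thm:containers}
For every $\eta>0$ there is a $C=C(r,\eta)$ such that the following holds for large $n$, with $f=Cn^{2-2/(r+2)}$. To each graph $F$ on $[n]$ with at most $f$ edges one can assign a family $\CC(F)$ of at most $e^f$ graphs on $[n]$, each with at most $\eta n^{r+1}$ copies of $K_{r+1}$, so that every $K_{r+1}$-free graph $G$ on $[n]$ satisfies $F\subseteq G\subseteq\Gamma$ for some such $F$ and some $\Gamma\in\CC(F)$.
\end{thm}

This is~\cite[Theorem~2.3]{ST} for $K_{r+1}$. There the container of $G$ is determined by a tuple of boundedly many subgraphs of $G$, with at most a constant times $n^{2-2/(r+2)}$ edges in total. We take $F$ to be their union; for large $C$, at most $e^f$ tuples have the same union.

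\section{On $r$-colorable graphs}\label{sec:colorable}

Let $\gamma\in(0,\frac1{2r})$ be sufficiently small in terms of $r$ and $\eps$. Call a coloring \emph{balanced} if $\big||V_i|-n/r\big|\le\gamma n$ for all $i$. Since
\begin{equation}\label{eq:ePi}
e(\Pi)=\Big(1-\frac1r\Big)\frac{n^2}2-\frac12\sum_{i=1}^r\Big(|V_i|-\frac nr\Big)^2,
\end{equation}
we have $Mp_r\le m_r$. Moreover, $e(\Pi)\ge n^2/4$ if $\Pi$ is balanced, and $e(\Pi)\le M-\gamma^2n^2/3$ if it is not.

Say that $H\subseteq\Pi$ is \emph{rigid} if every coloring that makes at most one edge of $H$ monochromatic arises from $\Pi$ by permuting the colors.

\begin{lemma}\label{lemma:rigid}
If $\Pi$ is balanced and $n^{6/5}\le m\le e(\Pi)$, then $\Pi^{(m)}$ is rigid with probability at least $1-n^{-3}$.
\end{lemma}

\begin{proof}
Let $\Pi'$ be a coloring that does not arise from $\Pi$ by permuting the colors. Let $L_i$ be a largest subset of $V_i$ that is monochromatic under $\Pi'$, so that $|L_i|\ge n/(2r^2)$, and let $s<n$ be the number of vertices outside $L_1\cup\dots\cup L_r$. At most $r^r(rn)^s$ colorings $\Pi'$ give a particular value of~$s$.

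We claim that $e(\Pi\setminus\Pi')\ge(s+1)n/(4r^4)$. This is clear if two of the sets $L_i$ have the same color under $\Pi'$. Otherwise $s\ge1$ and each vertex of $V_i\setminus L_i$ has the color of some $L_j$ with $j\ne i$, so $e(\Pi\setminus\Pi')\ge sn/(2r^2)$, which suffices.

Split $\Pi\setminus\Pi'$ into two halves, each with at least $(s+1)n/(9r^4)$ edges. A graph with at most one edge in $\Pi\setminus\Pi'$ avoids one of the halves, and $\Pi^{(m)}$ avoids $y$ given edges with probability at most $e^{-ym/n^2}$. Hence it fails to be rigid with probability at most
\[
\sum_{s\ge0}2r^r(rn)^s\exp\Big(-\frac{(s+1)n^{1/5}}{9r^4}\Big)\le n^{-3}.\qedhere
\]
\end{proof}

Let $\Gr\subseteq\Free$ be the family of $r$-partite graphs on $[n]$ with $m$ edges, and let
\[
Z=\sum_{\Pi\text{ balanced}}\binom{e(\Pi)}{m}.
\]

\begin{prop}\label{prop:Gr}
If $n^{5/4}\le m\le M$, then $Z/(2\cdot r!)\le|\Gr|\le2Z$.
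\end{prop}

\begin{proof}
The lower bound follows from Lemma~\ref{lemma:rigid}, as a rigid graph has only $r!$ proper colorings. For the upper bound, the unbalanced colorings contribute at most $r^ne^{-\gamma^2m/3}\binom Mm\le\binom Mm\le Z$.
\end{proof}

\section{The $0$-statement}\label{sec:zero}

\subsection{Very sparse graphs}

Achlioptas and Friedgut~\cite{AF} proved that for $r\ge3$ there is a function $c_r(n)$ such that, for each fixed $\eta>0$, the probability that $G(n,p)$ is $r$-colorable tends to $1$ for $p=(c_r-\eta)/n$ and to $0$ for $p=(c_r+\eta)/n$. We have $c_r=\Theta(1)$: for $p=1/(2n)$, with high probability no component has two cycles, and for $np$ a large constant, the expected number of proper colorings tends to $0$. Since colorability is monotone, $d_r=c_rn/2$ is a sharp threshold for $r$-colorability of the uniformly random graph $G_{n,m}$, by~\eqref{eq:transfer}.

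If $m\le n^{5/4}$, then the expected number of copies of $K_4$ in $G_{n,m}$ is $O(n^{-1/2})$, so almost all graphs with $m$ edges belong to $\Free$. This proves Theorem~\ref{thm:main} for $m\le n^{5/4}$.

\subsection{Graphs with one monochromatic edge}

The next proposition, together with Proposition~\ref{prop:Gr}, gives $|\Gr|\ll|\Free|$ in the rest of the range of the $0$-statement.

\begin{prop}
If $n^{5/4}\le m\le(1-\eps)m_r$, then $|\Free|\ge m^{\eps/2}Z/(3r\cdot r!)$.
\end{prop}

\begin{proof}
Fix a balanced $\Pi$ and a pair $g\in\Pic$. Let $N=e(\Pi)$ and $x=(1+\gamma)m/N$, so that $x\le(1+O(\gamma))\,p_r\,m/m_r$ by~\eqref{eq:ePi}. A copy of $K_{r+1}$ in $\Pi\cup\{g\}$ consists of $g$ and one vertex from each of the other classes. By Lemma~\ref{lemma:HJ} and~\eqref{eq:pr},
\[
-\log P_x(\{g\})\le(1+o(1))\Big(\frac nr+\gamma n\Big)^{r-1}x^\kappa\le(1+O(\gamma))\frac m{m_r}\log m_r\le\Big(1-\frac\eps2\Big)\log m,
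\]
where the last step holds because $m/\log m$ is increasing and $\gamma$ is small. By~\eqref{eq:transfer}, Chernoff's bound, and Lemma~\ref{lemma:rigid}, the probability that $H=\Pi^{(m-1)}$ is rigid and $H\cup\{g\}$ is $K_{r+1}$-free is at least
\[
m^{\eps/2-1}-e^{-\gamma^2m/4}-n^{-3}\ge m^{\eps/2-1}/2.
\]
There are at least $n^2/(3r)$ choices of $g$, and $\binom N{m-1}\ge\frac{2m}{n^2}\binom Nm$. We thus obtain at least $\frac{m^{\eps/2}}{3r}\binom Nm$ distinct graphs $H\cup\{g\}\in\Free$ with $H$ rigid. By rigidity, each graph is obtained from at most $r!$ colorings $\Pi$.
\end{proof}

\section{The $1$-statement}\label{sec:one}

The case $m=M$ is Tur\'an's theorem, so from now on $(1+\eps)m_r\le m<M$.

\subsection{Parameters}

Let
\[
p=\frac mM,\qquad \lambda=\frac p{1-p},\qquad t=\log(1+\lambda)=-\log(1-p).
\]
Then $t\ge p\ge(1+\eps)p_r$, and in particular $nt\ge\sqrt n$. For sparse graphs $p$, $\lambda$, and $t$ are asymptotically equal. Stating our bounds in terms of $t$ is what allows $p$ to approach $1$.

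Let $q=(1+\eps/2)p_r$ and let $k$ be the largest integer with $(1-q)^k\ge1-p$. Then
\begin{equation}\label{eq:k}
k\ge1\qquad\text{and}\qquad t\le-(k+1)\log(1-q)\le3kq.
\end{equation}
Choose positive constants $\nu$, $\beta$, $\delta$, in this order, each sufficiently small in terms of $r$, $\eps$, $\gamma$, and the preceding ones. Finally, put $D=\lceil\nu nq/\log n\rceil$ and note that $D\to\infty$.

\subsection{Setup}

To every graph $G$ on $[n]$, with any number of edges, we give the \emph{weight}
\[
w(G)=p^{e(G)}(1-p)^{M-e(G)}=\lambda^{e(G)}e^{-Mt}.
\]
The weight of a family is the sum of the weights of its members. For a coloring $\Pi$, a graph $T\subseteq\Pic$, and a family $\HH$ of subgraphs of $\Pi$,
\begin{equation}\label{eq:weight}
\sum_{H\in\HH}w(H\cup T)=e^{-(M-e(\Pi))t}\,\lambda^{e(T)}\,\Pr(\Pi_p\in\HH)\le\lambda^{e(T)}\,\Pr(\Pi_p\in\HH).
\end{equation}
The largest multinomial coefficient is the most nearly equal one, so at least $r^n/(n+1)^r$ balanced colorings have $e(\Pi)=M$. Also, $m$ is a most likely value of $\mathrm{Bin}(M,p)$. Hence, by Proposition~\ref{prop:Gr},
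\begin{equation}\label{eq:total}
w\big(\Free\big)\ge\frac1{2\cdot r!}\cdot\frac{r^n}{(n+1)^r}\cdot\frac1{M+1}\ge r^nn^{-r-3}.
\end{equation}

All sums over small sets of edges will be estimated with the following lemma. Let $\phi(x)=x\log(e^2/x)$, which tends to $0$ with $x$.

\begin{lemma}\label{lemma:small}
If $|\Omega|\le a$ and $0<x\le1$, then $\displaystyle\sum_{A\subseteq\Omega,\ |A|\le xap}\lambda^{|A|}\le e^{\phi(x)at}$.
\end{lemma}

\begin{proof}
Let $y=xe^{-t}\le1$, so that $y\lambda=xp$. The sum is at most
\[
y^{-xap}(1+y\lambda)^a\le\exp\big(xap\,(\log(1/x)+t+1)\big),
\]
and it remains to use $p\le\min\{t,1\}$.
\end{proof}

\subsection{Reduction to three lemmas}

In the next three statements, $\Pi$ is a fixed balanced coloring.

\begin{lemma}\label{lemma:Janson}
If $U\subseteq\Pic$ has maximum degree at most $D$, then $P_q(U)\le m_r^{-(1+\eps)e(U)}$.
\end{lemma}

\begin{lemma}[Low degrees]\label{lemma:low}
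Let $j\in\{0,\dots,D\}$. The $K_{r+1}$-free graphs $G$ for which $G\setminus\Pi$ has at least $j$ edges and maximum degree at most $\beta np$ have total weight at most $2n^{-\eps kj}$.
\end{lemma}

\begin{lemma}[High degrees]\label{lemma:high}
The $K_{r+1}$-free graphs $G$ for which $\Pi$ is optimal, and $G\setminus\Pi$ has at most $\delta m$ edges and maximum degree greater than $\beta np$, have total weight at most $e^{-nt/2}$.
\end{lemma}

\begin{proof}[Proof of the $1$-statement]
By Theorem~\ref{thm:approx}, almost every $G\in\Free$ has an optimal coloring $\Pi$ with $e(G\setminus\Pi)\le\delta m\le\delta n^2p$. For a fixed unbalanced $\Pi$, the total weight of such graphs is at most
\[
e^{(\phi(\delta)-\gamma^2/3)n^2t}\le n^{-r-4},
\]
by~\eqref{eq:weight} and Lemma~\ref{lemma:small}. Let $j=\lceil(r+4)/(\eps k)\rceil=O(1)$. For a fixed balanced $\Pi$, those with $e(G\setminus\Pi)\ge j$ have total weight at most $3n^{-r-4}$, by Lemmas~\ref{lemma:low} and~\ref{lemma:high}. Now sum over the $r^n$ colorings and compare with~\eqref{eq:total}. All members of $\Free$ have the same weight, so almost all of them have a balanced coloring with fewer than $j$ monochromatic edges.

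If $j=1$, we are done. Otherwise $k=O(1)$, and so $m=O(m_r)$ by~\eqref{eq:k}. Fix a balanced $\Pi$, let $N=e(\Pi)$, and let $T\subseteq\Pic$ have $u$ edges, where $1\le u<j$. Since $qN\le(1+\eps/2)m_r$, Chebyshev's inequality gives $\Pr(|\Pi_q|\le m-u)\ge1/2$. By~\eqref{eq:transfer} and Lemma~\ref{lemma:Janson}, at most $2m_r^{-(1+\eps)u}\binom N{m-u}$ graphs $G\in\Free$ satisfy $G\setminus\Pi=T$. As $\binom N{m-u}\le\big(\frac m{N-m}\big)^u\binom Nm$, the sum of these bounds over all $T$ is at most
\[
2\binom Nm\sum_{u\ge1}\left(\frac{n^2m}{(N-m)\,m_r^{1+\eps}}\right)^u=O(m_r^{-\eps})\binom Nm.
\]
Summing over $\Pi$ gives $o(Z)$ graphs, which is $o(|\Free|)$ by Proposition~\ref{prop:Gr}. Thus almost every graph in $\Free$ has a coloring with no monochromatic edge.
\end{proof}

\section{The low degree case}\label{sec:low}

\subsection{Bounded degree subgraphs}

Janson's inequality is needed only at the single density $q$, where $n^{r-1}q^\kappa=O(\log n)$.

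\begin{proof}[Proof of Lemma~\ref{lemma:Janson}]
Let $\KK$ consist of the $(r+1)$-sets formed by an edge of $U$ and one vertex from each of the other classes. Each $K\in\KK$ contains exactly one monochromatic pair, and its remaining pairs form a set $E_K$ of $\kappa$ edges of $\Pi$. If $\Pi_q\cup U$ is $K_{r+1}$-free, then $\Pi_q$ contains no $E_K$. We apply Lemma~\ref{lemma:HJ} to these sets. By~\eqref{eq:pr},
\[
\mu=|\KK|\,q^\kappa\ge(1-O(\gamma))(1+\eps/2)^\kappa\,e(U)\log m_r.
\]

To bound $\Delta$, fix $K\in\KK$ and a set $I\subseteq K$ of size $s\in\{2,\dots,r\}$. We sum $q^{|E_{K'}\setminus E_K|}$ over all $K'\in\KK$ with $K'\cap K=I$ and $E_{K'}\cap E_K\ne\emptyset$. Since $q\ge n^{-2/(r+2)}$,
\[
Q_s:=n^{r+1-s}q^{\kappa-\binom s2+1}=\frac{n^{r-1}q^\kappa}{(nq^{(s+1)/2})^{s-2}}=O\big(n^{-\frac{s-2}{r+2}}\log n\big).
\]
If the monochromatic pair of $K'$ lies in $I$, then $|E_{K'}\cap E_K|=\binom s2-1$, which forces $s\ge3$. Such $K'$ contribute at most $Q_s=o(1)$. Otherwise $|E_{K'}\cap E_K|=\binom s2$, and some vertex of $K'\setminus I$ is a neighbor in $U$ of another vertex of $K'$. Choosing this vertex last, we see that there are at most $rDn^{r-s}$ such $K'$. They contribute at most $\frac{rD}{nq}Q_s=O(\nu)$.

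Summing over $I$ and $K$ gives $\Delta=O(\nu)\mu$. As $(1+\eps/2)^\kappa>1+\eps$ and $\gamma,\nu$ are small, we conclude that $\mu-\Delta/2\ge(1+\eps)e(U)\log m_r$.
\end{proof}

\subsection{Summing over the monochromatic graphs}

\begin{proof}[Proof of Lemma~\ref{lemma:low}]
By~\eqref{eq:weight}, it suffices to bound $\sum_T\lambda^{e(T)}P_p(T)$, where $T\subseteq\Pic$ has at least $j$ edges and maximum degree at most $\beta np$. For each $T$, choose a maximal subgraph $U\subseteq T$ of maximum degree at most $D$. Let $u=e(U)$ and let $X$ be the set of vertices of degree $D$ in $U$. Then $|X|\le2u/D$, and every edge of $T\setminus U$ meets $X$. Either $U=T$ or $u\ge D$, so $u\ge j$.

The union of $k$ independent copies of $\Pi_q$ is a binomial random subgraph of $\Pi$ of density at most~$p$. Hence, by Lemma~\ref{lemma:Janson},
\[
P_p(T)\le P_q(U)^k\le m_r^{-(1+\eps)ku}.
\]
The graph $T$ is the edge-disjoint union of $U$ and $|X|$ stars, centered at the vertices of $X$, with at most $\beta np$ edges each. By Lemma~\ref{lemma:small} and~\eqref{eq:k}, the sum of $\lambda^{e(T)}$ over all $T$ with a given $U$ is at most
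\[
\lambda^u\exp\big(\phi(\beta)nt\cdot2u/D\big)\le\lambda^un^{6\phi(\beta)ku/\nu}\le\lambda^un^{\eps ku/4}.
\]
There are at most $n^{2u}$ graphs $U$ with $u$ edges, and~\eqref{eq:k} gives
\[
n^2\lambda\le n^2te^t\le3n^2q\cdot ke^{3kq}\le(9n^2q)^k.
\]
Since $n^2q=O(m_r)$ and $m_r\ge n^{3/2}$, the whole sum is at most
\[
\sum_{u\ge j}\big(9n^2q\cdot n^{\eps/4}\cdot m_r^{-1-\eps}\big)^{ku}\le\sum_{u\ge j}n^{-\eps ku}\le2n^{-\eps kj}.\qedhere
\]
\end{proof}

\section{The high degree case}\label{sec:high}

\subsection{Cloning a vertex}

Given $H\subseteq\Pi$, call a set $W\subseteq[n]$ \emph{bad for $H$} if $H[W]$ is $K_r$-free and $|W\cap V_i|\ge\beta np$ for every $i\in[r]$. Let $\rho(H)$ be the probability that $[n]_p$ is bad for $H$. The following lemma is the key step of the proof.

\begin{lemma}\label{lemma:clone}
There is a $c=c(r,\beta)>0$ such that $\Pr\big(\rho(\Pi_p)>e^{-4nt}\big)\le e^{-cn^2t}$.
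\end{lemma}

\begin{proof}
Let
\[
\sigma=\frac{\beta}{3e}\,e^{-36/\beta},\qquad c=\frac{\sigma^r}{13},\qquad \ell=\Big\lfloor\frac{\sigma^rn}{12}\Big\rfloor\ge cn.
\]
By Markov's inequality, it is enough to prove that
\begin{equation}\label{eq:moment}
\Ex\big[\rho(\Pi_p)^\ell\big]\le e^{-5\ell nt}.
\end{equation}
Form $\Pi^+$ by adding to $\Pi$ an independent set $V_0$ of $\ell$ new vertices, each joined to all of $[n]$, and let $R=(\Pi^+)_p$. Let $\BB$ be the event that $R$ is $K_{r+1}$-free and each vertex of $V_0$ has at least $\beta np$ neighbors in each of $V_1,\dots,V_r$. Equivalently, the neighborhoods of all the new vertices are bad for $R\cap\Pi$. Given $R\cap\Pi$, these neighborhoods are independent copies of $[n]_p$, and so
\[
\Ex\big[\rho(\Pi_p)^\ell\big]=\Pr(\BB).
\]

Apply Theorem~\ref{thm:containers} to the $n+\ell\le2n$ vertices of $\Pi^+$, with $\eta=c\sigma^r/2^{r+3}$. Note that $f=o(n^2p)$, because $p\gg n^{-2/(r+2)}$. Fix $F\subseteq\Pi^+$ with at most $f$ edges and $\Gamma\in\CC(F)$ with $F\subseteq\Gamma$. We claim that
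\begin{equation}\label{eq:one-container}
\Pr\big(\BB\text{ and }R\subseteq\Gamma\bigm|F\subseteq R\big)\le e^{-6\ell nt}.
\end{equation}
If $e(\Pi\setminus\Gamma)\ge6\ell n$, then this holds because each edge of $\Pi\setminus\Gamma$ is absent from $R$ with probability $1-p=e^{-t}$. So assume that $e(\Pi\setminus\Gamma)<6\ell n$.

Call $v\in V_0$ \emph{rich} if in $\Gamma$ it has at least $\sigma n$ neighbors in each of $V_1,\dots,V_r$. An edge of $\Pi\setminus\Gamma$ lies in at most $n^{r-2}$ members of $V_1\times\dots\times V_r$. Hence a rich vertex forms a clique in $\Gamma$ with at least
\[
\sigma^rn^r-6\ell n^{r-1}\ge\sigma^rn^r/2
\]
of these $r$-tuples. As $\Gamma$ has at most $\eta(2n)^{r+1}\le\ell\sigma^rn^r/4$ copies of $K_{r+1}$, at most $\ell/2$ vertices are rich. For every other $v\in V_0$, choose a class in which $v$ has fewer than $\sigma n$ neighbors in $\Gamma$, and let $B$ be the set of all edges of $\Gamma$ joining these vertices to their chosen classes. Then $|B|\le\sigma\ell n$.

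If $\BB$ holds and $R\subseteq\Gamma$, then $R$ contains at least $\beta np\cdot\ell/2$ edges of $B$. Since $f=o(n^2p)$, it contains at least $a=\beta\ell np/3$ edges of $B\setminus F$. For $p\ge1/2$ this is impossible, because $a>|B|$. For $p<1/2$ we have $t\le2p$, and by Chernoff's bound the conditional probability is at most
\[
\left(\frac{e|B|p}{a}\right)^a\le\left(\frac{3e\sigma}{\beta}\right)^a=e^{-12\ell np}\le e^{-6\ell nt}.
\]
This proves~\eqref{eq:one-container}.

It remains to sum over $F$ and $\Gamma$. We have $p\le\lambda$ and $e(\Pi^+)\le n^2$, so Lemma~\ref{lemma:small}, with $x=f/(n^2p)=o(1)$, gives
\[
\Pr(\BB)\le e^{-6\ell nt}\cdot e^f\sum_Fp^{e(F)}\le e^{-6\ell nt+o(n^2t)}.
\]
As $\ell\ge cn$, this implies~\eqref{eq:moment}.
\end{proof}

\subsection{Removing the vertices of high degree}

\begin{proof}[Proof of Lemma~\ref{lemma:high}]
Let $G$ be as in the lemma and let $S$ be the set of vertices of degree greater than $\beta np$ in $G\setminus\Pi$. Its size $s$ satisfies
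\[
1\le s\le\frac{2\delta m}{\beta np}\le\frac{\delta n}{\beta}.
\]
Let $E$ be the set of all pairs that meet $S$, and put $G'=G\setminus E$ and $H=G'\cap\Pi$. Because $\Pi$ is optimal, recoloring one vertex cannot reduce the number of monochromatic edges, so each $v\in S$ has more than $\beta np$ neighbors in every class. Because $G$ is $K_{r+1}$-free, $N_G(v)$ is therefore bad for $H$.

Fix a pair $(S,G')$ that arises in this way, and consider the random graph $E_p$. The neighborhood in $E_p$ of a vertex $v\in S$ is distributed as $[n]_p\setminus\{v\}$. It is bad for $H$ with probability at most $\rho(H)$, since $v$ is isolated in $H$ and so adding $v$ to a bad set leaves it bad. Each pair in $E$ affects at most two of these $s$ neighborhoods. By Lemma~\ref{lemma:Finner}, they are all bad with probability at most $\rho(H)^{s/2}$. Now $w(G'\cup A)=w(G')\,e^{|E|t}\,\Pr(E_p=A)$ for all $A\subseteq E$, and $|E|\le sn$. Hence the graphs $G$ that give rise to $(S,G')$ have total weight at most
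\begin{equation}\label{eq:extend}
w(G')\cdot e^{snt}\rho(H)^{s/2}.
\end{equation}

We first sum~\eqref{eq:extend} over the pairs $(S,G')$ with $\rho(H)\le e^{-4nt}$. Each $G'$ is $K_{r+1}$-free, and $G'\setminus\Pi$ has maximum degree at most $\beta np$. By Lemma~\ref{lemma:low} with $j=0$, these graphs $G'$ have total weight at most $2$. The contribution is thus at most
\[
2\sum_{s\ge1}n^se^{-snt}\le4ne^{-nt}.
\]
Next, consider the pairs with $\rho(H)>e^{-4nt}$. Since $e(G'\setminus\Pi)\le\delta n^2p$, these graphs $G'$ have total weight at most $e^{(\phi(\delta)-c)n^2t}$, by~\eqref{eq:weight} and Lemmas~\ref{lemma:small} and~\ref{lemma:clone}. As $c$ does not depend on $\delta$, their contribution is at most
\[
2^n\exp\big((\delta/\beta+\phi(\delta)-c)\,n^2t\big)\le e^{-cn^2t/2}.
\]
Since $nt\ge\sqrt n$, the two contributions add up to at most $e^{-nt/2}$. This proves the lemma, and with it Theorem~\ref{thm:main}.
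\end{proof}

\end{document}
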